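\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\title{A Short Proof of the Tight Lower Bound on Certificate Complexity
in Terms of Block Sensitivity and Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Ambainis and Pr\=usis \cite{AP} proved that the 1-certificate complexity,
0-block sensitivity and 0-sensitivity of a non-constant Boolean function satisfy
$C_1(f)\geq \frac{3}{2}\frac{bs_0(f)}{s_0(f)}-\frac{1}{2}$. Most of their proof
is a case analysis showing that certificates with few contradictions force high
0-sensitivity.

We give a short, self-contained proof of the same bound. The case analysis is
replaced by a single choice: we write down one input that is close to all the
certificates and take a maximal 0-input below it. A small addition to the proof
also gives the exact minimum of $C_1(f)$ whenever $bs_0(f)/s_0(f)$ is an integer
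greater than 2.
\end{abstract}

\section{Introduction}

How much larger than the sensitivity $s(f)$ of a Boolean function can its block
sensitivity $bs(f)$ be? The question goes back to Nisan and Szegedy \cite{NS},
and the right exponent is still unknown. Huang \cite{H} proved that
$bs(f)\leq s(f)^4$. For a long time the largest known gaps were quadratic
\cite{R,V,AS}, until a recent preprint \cite{O} gave functions with
$bs(f)\geq s(f)^\alpha$ for a fixed $\alpha>2$.

The quadratic examples all start from a function with large 0-block sensitivity
$bs_0(f)$, small 0-sensitivity $s_0(f)$ and small 1-certificate complexity
$C_1(f)$. This paper is about the trade-off between these three measures. The
following was known:
\begin{enumerate}
\item
Kenyon and Kutin \cite{KK} proved that $C_1(f)\geq\frac{bs_0(f)}{2s_0(f)}$;
\item
Ambainis, Gao, Mao, Sun and Zuo \cite{AGMSZ} obtained
$C_1(f)\geq\frac{bs_0(f)}{2s_0(f)}+\frac12$ by applying Tur\'an's theorem to the
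graph that records which certificates contradict each other;
\item
Ambainis and Sun \cite{AS} showed that, for $s_0(f)=1$, the right constant is
$\frac32$ instead of $\frac12$;
\item
Ambainis and Pr\=usis \cite{AP} extended this to all values of $s_0(f)$, proving
\[ C_1(f)\geq\frac32\,\frac{bs_0(f)}{s_0(f)}-\frac12 . \]
\end{enumerate}

The proof in \cite{AP}, the only one we know of, has two parts. One is a brief
Tur\'an-type count. The other is a lemma which finds $t$ sensitive bits from $t$
certificates with at most two contradictions each. To prove the lemma, the
authors first eliminate the positions where certificates overlap. They then run
an induction with separate arguments for isolated certificates, paths, doubly
contradicting pairs and cycles, restricting the function and minimizing the
remaining certificates at every step.

In this paper, we prove the lemma directly. We orient the contradictions, read
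off an input $y$ from the orientation, and show that a maximal 0-input below $y$
has $t$ sensitive bits. This argument has no induction, does not restrict the
function, and treats overlaps and all four configurations alike. Neither the
blocks nor the certificates have to be minimal.

The count is that of \cite{AP}, and we include it in full. The paths and cycles
that we orient also appear there, as does the idea of settling each contradiction
on a cycle in favour of the next certificate. For certificates with no
contradictions at all, a maximal 0-input is used by Karthik and Tavenas
\cite[Lemma~24]{KT} and, in the form of an induction, in \cite{AGMSZ}. Our
contribution is the choice of $y$, which lets this one step handle the
contradictions as well.

\section{Preliminaries}

Throughout, $f:\{0,1\}^n\to\{0,1\}$ is non-constant. An input $x$ with $f(x)=z$
is a \emph{$z$-input}. For $S\subseteq[n]$, we write $x^S$ for $x$ with the bits
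in $S$ flipped. The all-zero input is denoted by $\mathbf 0$, and $x\leq y$ means
that $x_p\leq y_p$ at every position $p$. See \cite{BW} for more on the measures
below.

\begin{definition}
A position $p$ is \emph{sensitive} on $x$ if $f(x^{\{p\}})\neq f(x)$. The
\emph{0-sensitivity} $s_0(f)$ is the largest number of sensitive positions on a
0-input.
\end{definition}

\begin{definition}
The \emph{0-block sensitivity} $bs_0(f)$ is the largest $k$ for which there are a
0-input $x$ and disjoint \emph{blocks} $B_1,\ldots,B_k\subseteq[n]$ with
$f(x^{B_i})=1$ for all $i$.
\end{definition}

\begin{definition}
A \emph{1-certificate} is a partial assignment such that every input satisfying
it is a 1-input. Its \emph{length} is the number of positions it assigns. The
\emph{1-certificate complexity} $C_1(f)$ is the least $\ell$ such that every
1-input satisfies a 1-certificate of length at most $\ell$.
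\end{definition}

Two certificates, or a certificate and an input, have a \emph{contradiction} at
position $p$ if one of them assigns 0 to $p$ and the other assigns 1.
Contradictions in a family of certificates are counted pair by pair. Thus a
certificate that contradicts two others at the same position has two
contradictions there.

\section{Background}

We recall the construction that shows how small $C_1$ can be. It is not used in
the proof of the lower bound.

\begin{theorem}[\cite{AS,AP}]\label{thm:example}
For all positive integers $m$ and $r$, some function $g$ has $s_0(g)=m$,
$bs_0(g)=rm$ and $C_1(g)\leq\lfloor 3r/2\rfloor+1$.
\end{theorem}

\begin{proof}
Take variables $u_i,v_i$ indexed by $i\in\mathbb Z_r$. Let $d_i$ require
$u_i=v_i=1$, $u_j=0$ for $j\neq i$, and $v_{i+j}=0$ for
$1\leq j\leq\lfloor r/2\rfloor$. Each $d_i$ has length $\lfloor 3r/2\rfloor+1$,
and any two of them have at least three contradictions. Make $m$ copies on
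disjoint variables, and let $g$ accept when one of the $rm$ resulting
certificates is satisfied.

In each copy, a 0-input is one flip away from at most one $d_i$, so
$s_0(g)\leq m$. Equality holds on the input whose ones are the $m$ copies of
$u_0$. Two disjoint blocks cannot take a 0-input to the same certificate, so
$bs_0(g)\leq rm$. Equality holds on $\mathbf 0$, with the blocks $\{u_i,v_i\}$.
\qed
\end{proof}

\section{Lower Bound on $C_1(f)$ in Terms of $bs_0(f)$ and $s_0(f)$}

We now prove the theorem of Ambainis and Pr\=usis.

\begin{theorem}\label{thm:main}
Every non-constant Boolean function $f$ satisfies
\begin{equation}\label{eq:main}
C_1(f)\geq\frac32\,\frac{bs_0(f)}{s_0(f)}-\frac12 .
\end{equation}
\end{theorem}

\begin{proof}
Let $s=s_0(f)\geq1$ and $k=bs_0(f)$. Negating variables changes none of the three
measures, so we may assume that $f(\mathbf 0)=0$ and that
$f(\mathbf 0^{B_i})=1$ for disjoint blocks $B_1,\ldots,B_k$. Let $c_i$ be a
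1-certificate of length at most $C_1(f)$ satisfied by $\mathbf 0^{B_i}$. It
assigns 1 only inside $B_i$, so no two of these certificates assign 1 to the same
position. It assigns at least one 1, because $\mathbf 0$ does not satisfy it.

The following lemma is proved in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:key}
Let $f(\mathbf 0)=0$, and let $c_1,\ldots,c_t$ be 1-certificates of $f$, no two
of which assign 1 to the same position. If each of them has at most two
contradictions in total with the others, then $s_0(f)\geq t$.
\end{lemma}

For $U\subseteq[k]$, let $w(U)$ be the number of contradictions among the
certificates $c_i$ with $i\in U$.

\begin{lemma}\label{lem:count}
If $|U|=m$, then $w(U)\geq\frac{3}{2s}\,m(m-s)$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m\leq s$ the right-hand side is at most 0. For
$m>s$, choose $H\subset U$ of size $s$ with $w(H)$ as small as possible, and let
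$j\in U\setminus H$. The set $H\cup\{j\}$ has $s+1$ elements, so by
Lemma~\ref{lem:key} one of its certificates has at least three contradictions
with the rest. Removing that one leaves an $s$-element subset of $U$. Hence
$w(H\cup\{j\})\geq w(H)+3$, that is, $c_j$ has at least three contradictions with
the certificates of $H$. Summing over $j$ and applying the induction hypothesis
to $U\setminus H$,
\[
w(U)\geq 3(m-s)+\frac{3}{2s}(m-s)(m-2s)=\frac{3}{2s}\,m(m-s).
\]
\qed
\end{proof}

Every contradiction involves a 0 of some certificate. Each such 0 is involved in
at most one contradiction, since at most one certificate assigns 1 to its
position. So $c_1,\ldots,c_k$ together contain at least $w([k])$ zeroes. They
also contain at least $k$ ones, and therefore
\begin{equation}\label{eq:total}
k\,C_1(f)\geq k+\frac{3}{2s}\,k(k-s).
\end{equation}
Dividing by $k$ gives (\ref{eq:main}).
\qed
\end{proof}

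As noted in \cite{AP}, the gap between Theorems~\ref{thm:example}
and~\ref{thm:main} comes from counting only a single 1 in each certificate. This
loss is easy to reduce.

\begin{corollary}\label{cor:sharp}
Every non-constant Boolean function $f$ satisfies
\begin{equation}\label{eq:sharp}
C_1(f)\geq\frac32\,\frac{bs_0(f)}{s_0(f)}+\frac12-\frac{s_0(f)}{bs_0(f)} .
\end{equation}
In particular, for integers $m\geq1$ and $r\geq3$, the minimum of $C_1(f)$ over
all $f$ with $s_0(f)=m$ and $bs_0(f)=rm$ is exactly $\lfloor3r/2\rfloor+1$.
\end{corollary}

\begin{proof}
If $c_i$ assigns 1 to only one position, that position is sensitive on
$\mathbf 0$. This can happen for at most $s$ of the certificates, so together
they contain at least $2k-s$ ones. Replacing the first term on the right of
(\ref{eq:total}) by $2k-s$ gives (\ref{eq:sharp}). For $k/s=r\geq3$, the bound
(\ref{eq:sharp}) is strictly greater than $3r/2$. Hence
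$C_1(f)\geq\lfloor3r/2\rfloor+1$, which matches Theorem~\ref{thm:example}.
\qed
\end{proof}

\section{Certificates with at Most Two Contradictions}\label{sec:lemma}

It remains to prove Lemma~\ref{lem:key}.

\subsection{An Input Close to All Certificates}

Form a multigraph on $c_1,\ldots,c_t$ with an edge labelled $p$ between $c_i$ and
$c_j$ for each position $p$ at which they contradict. All degrees are at most 2,
so the graph is a disjoint union of paths and cycles, where a double edge counts
as a cycle. Directing the edges along these, we get an orientation in which at
most one edge enters and at most one edge leaves each vertex. Define an input $y$
by
\[
y_p=1\iff\text{some $c_j$ assigns 1 to $p$ and no edge labelled $p$ enters $c_j$.}
\]
It has two properties:
\begin{enumerate}
\item[(a)] if $y_p=1$, then at most one certificate assigns 0 to $p$;
\item[(b)] $y$ has at most one contradiction with each certificate.
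\end{enumerate}

For (a), let $c_j$ be as in the definition of $y_p=1$. Every certificate that
assigns 0 to $p$ is joined to $c_j$ by an edge labelled $p$. This edge must leave
$c_j$, and at most one edge does so.

For (b), suppose that $y$ contradicts $c_i$ at $p$. Then an edge labelled $p$
enters $c_i$: we have just seen this for $y_p=1$, and for $y_p=0$ it follows from
the definition of $y$, as $c_i$ assigns 1 to $p$. At most one edge enters $c_i$,
so there is at most one such $p$.

\subsection{A 0-input with $t$ Sensitive Positions}

Among the 0-inputs $x\leq y$, choose one with the most ones. This is possible
because $\mathbf 0$ is such an input.

We claim that each $c_i$ contradicts $x$ at a position $p_i$ that is sensitive on
$x$. As $f(x)=0$, they contradict somewhere. If they do so at just one position,
flipping it gives an input that satisfies $c_i$. Otherwise, by (b), $c_i$
contradicts $x$ at a position $p$ where it agrees with $y$. Since $x\leq y$, we
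have $x_p=0$ and $y_p=1$, and so $x^{\{p\}}$ is a 1-input by the choice of $x$.

Finally, at most one certificate contradicts $x$ at any position $p$. For $x_p=0$
this holds because no two certificates assign 1 to $p$. For $x_p=1$ we have
$y_p=1$, and it holds by (a). Hence $p_1,\ldots,p_t$ are distinct, and
$s_0(f)\geq t$.
\qed

\section{Conclusions}

We have given a short proof of the bound of Ambainis and Pr\=usis, in which the
function enters the key lemma only through the choice of one maximal 0-input.

By Corollary~\ref{cor:sharp}, the construction of Theorem~\ref{thm:example} is
exactly optimal for every $r\geq3$. The condition on $r$ is needed: the function
that accepts only $100$ and $011$ has $s_0=1$, $bs_0=2$ and $C_1=3$. We have not
determined the exact minimum of $C_1(f)$ when $s_0(f)$ does not divide $bs_0(f)$.

It was conjectured in \cite{AP} that the bound remains asymptotically true with
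the 1-sensitivity $s_1(f)$ in place of $C_1(f)$. The separation in \cite{O} shows
that it does not. Finding the optimal relation between $bs_0(f)$, $s_0(f)$ and
$s_1(f)$ remains an open problem.

\end{document}
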